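\documentclass[11pt, twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{rem}[theor]{Remark}
\newtheorem{assump}[theor]{Assumption}

\newcommand{\mcT}{\mathcal{T}}
\newcommand{\es}{\emptyset}

\title[Lower bounds for Sch\"utte's problem]
{The Szekeres bound for Sch\"utte's problem\\ is not asymptotically sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We consider finite tournaments in which, for every set of at most $k$ vertices,
some vertex beats all members of the set. The problem of Sch\"utte and Erd\H{o}s asks for
the least order $f(k)$ of such a tournament. In 1965, E.~and G.~Szekeres proved that
$f(k) \geq (k+2)2^{k-1} - 1$ and conjectured that this is the true value.
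The main question here is: Is their bound at least asymptotically correct?

We show that the answer is `no'. For every $k \geq 2$ we have
$f(k) > \frac{3}{4}(k-1)2^k$, and for all sufficiently large $k$ we have
$f(k) > 0.767\, k 2^k$. We also prove that $f(4) \geq 51$ and $f(5) \geq 121$, and
conclude that the Szekeres bound is not attained for any $k \geq 4$.
The order of magnitude of $f(k)$ remains undetermined.
\\
{\em Keywords:} Tournament, extension property, Sch\"utte's property,
domination number, covering design.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{introduction}

\noindent
An extension property says that, over every small subset of a structure, there is an element
which is related to the subset in a prescribed way. One of the oldest questions about such
properties is due to Sch\"utte. A tournament has {\em property $S_k$} if for every set of at most $k$
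vertices there is a vertex which beats all of them. Do finite tournaments with this
property exist for every $k$, and if so, what is the least number $f(k)$ of vertices that
they can have?

Erd\H{o}s \cite{Erd} proved existence by considering a random tournament, and showed that
$$2^{k+1} - 1 \ \leq \ f(k) \ \leq \ (\ln 2 + o(1))\, k^2 2^k.$$
Explicit, but larger, examples were given by Graham and Spencer \cite{GS}.
E.~and G.~Szekeres \cite{SS} improved the lower bound to
\begin{equation}\label{szekeres bound}
f(k) \ \geq \ (k+2)2^{k-1} - 1,
\end{equation}
which we call the {\em Szekeres bound}. It gives the correct values $f(2) = 7$ and $f(3) = 19$,
and they conjectured that it is the true value in general; see the recent account in \cite{Jef}.
In this exact form the conjecture is known to fail: for $k = 4$ the bound is 47, while
$f(4) \geq 48$ \cite{RMHH}. But this leaves open whether the conjecture is asymptotically correct,
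that is, whether
\begin{equation}\label{asymptotic conjecture}
f(k) \ = \ \big(\tfrac{1}{2} + o(1)\big)\, k 2^k.
\end{equation}
The estimation of $f(k)$ is Problem~902 in the collection \cite{Blo} of problems of Erd\H{o}s.
We know of no earlier improvement of the leading term of~(\ref{szekeres bound}).

The purpose of this article is to disprove~(\ref{asymptotic conjecture}).
The first result, Theorem~\ref{bound for every k}, is a bound in closed form which holds for every
$k \geq 2$ and has the leading term $\frac{3}{4}k2^k$.
Theorem~\ref{asymptotic bound} raises the constant to $0.767$ for large $k$.
Theorem~\ref{small cases} deals with the first two unknown values, showing that $f(4) \geq 51$ and
$f(5) \geq 121$. As corollaries, the Szekeres bound is not attained for any $k \geq 4$, and we get
a better upper bound on the domination number of a large tournament.
We do {\em not} determine the order of magnitude of $f(k)$: a factor of order $k$ still separates the
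lower bound from the upper bound of Erd\H{o}s.

We now explain, roughly, where the gain comes from.
Suppose that some vertices have been chosen and let $X$ be the set of vertices which beat all of them.
The argument of \cite{Erd, SS} chooses the next vertex {\em inside} $X$, so that it beats about half of $X$,
and continues with the other half. But the vertices {\em outside} $X$ must also be taken into account,
because every $k$-subset of $X$ is beaten by some vertex of the tournament.
A vertex which beats half of $X$ beats a proportion of about $2^{-k}$ of these subsets if $|X|$ is much larger than $k^2$.
If $|X|$ is only a constant times $k$, then this proportion is smaller than $2^{-k}$ by an exponential factor.
In a tournament with at most $k2^k$ vertices, some vertex must therefore beat considerably more than
half of $X$; the excess turns out to be about $k/4$, at least.
And if the tournament is close to the Szekeres bound, then the last few sets $X$ of the argument do have cardinality of order $k$.

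The double counting which makes this precise is the standard one for covering designs, and the
iterated rounding used for $k = 4$ is that of Sch\"onheim \cite{Sch}.
The idea of keeping track of {\em how many} vertices beat a set is due to E.~and G.~Szekeres \cite{SS}.
What is added here is the application of the covering bound to the small sets $X$, and the
observation that the resulting inequalities have linear consequences which telescope.

Section~\ref{preliminaries} fixes the notation and recalls the proof of the Szekeres bound.
In Section~\ref{main results} we state the theorems, derive the corollaries and prove the counting lemma.
Section~\ref{small values} treats the cases $k = 4$ and $k = 5$, and
Section~\ref{proofs} gives the proofs of the two general bounds.

\section{Preliminaries}\label{preliminaries}

\subsection{Tournaments and dominators}

A {\bf \em tournament} $\mcT$ consists of a set $V$ of vertices and an irreflexive binary relation $\to$ on $V$
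such that, for all distinct $v, w \in V$, exactly one of $v \to w$ and $w \to v$ holds.
All tournaments are finite. If $v \to w$ then we say that $v$ {\bf \em beats} $w$.
For $S \subseteq V$, let
$$D(S) \ = \ \{v \in V : v \to s \text{ for every } s \in S\}.$$
The members of $D(S)$ are called the {\bf \em dominators} of $S$.
Note that $D(\es) = V$ and that $|D(\{v\})|$ is the {\bf \em in-degree} of $v$.

The tournament has {\bf \em property $S_k$} if $D(S) \neq \es$ whenever $|S| \leq k$, and
$f(k)$ denotes the least number of vertices of such a tournament.
The {\bf \em domination number} $\gamma(\mcT)$ is the least cardinality of a set $S \subseteq V$ such that
every vertex outside $S$ is beaten by some member of $S$, or equivalently, such that $D(S) = \es$.
So $\mcT$ has property $S_k$ if and only if $\gamma(\mcT) > k$.

\subsection{The Szekeres bound}

\begin{assump}\label{standing assumption}{\rm
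Unless something else is said, $k \geq 2$ and $\mcT$ is a tournament with property $S_k$ and with
vertex set $V$, where $|V| = n$.
}\end{assump}

\begin{defin}\label{definition of d}{\rm
For $u = 0, \ldots, k$, let
$$d_u \ = \ \min\big\{|D(S)| : S \subseteq V, \ |S| \leq u\big\}.$$
Thus $n = d_0 \geq d_1 \geq \ldots \geq d_k \geq 1$.
}\end{defin}

\noindent
The next lemma is the argument of \cite{Erd, SS}, in the notation used here.

\begin{lem}\label{basic lemma}
Let $1 \leq u \leq k$.\\
(i) If $|S| \leq u-1$ and $X = D(S)$, then every $v \in V$ is beaten by at least $d_u$ members of $X$.
Consequently, $v$ beats at most $|X| - d_u$ members of $X$.\\
(ii) $d_{u-1} \geq 2d_u + 1$.\\
(iii) $d_{k-1} \geq k+1$.
\end{lem}

\noindent
{\em Proof.}
(i) The set of members of $X$ which beat $v$ is $D(S \cup \{v\})$, and $|S \cup \{v\}| \leq u$.

(ii) Let $X$ be as in (i). Then $X \neq \es$ and, on average, a member of $X$ is beaten by $(|X|-1)/2$ members of $X$.
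By (i), $(|X|-1)/2 \geq d_u$.

(iii) Let $|S| \leq k-1$ and $X = D(S)$. Since $d_k \geq 1$, part (i) implies that no vertex beats all members of $X$.
By property $S_k$ we get $|X| > k$.
\hfill $\square$
\\

\noindent
By part (ii) and induction,
\begin{equation}\label{doubling}
n + 1 \ \geq \ 2^u (d_u + 1) \quad \text{ for } u = 0, \ldots, k.
\end{equation}
Taking $u = k-1$ and using part (iii) we obtain the Szekeres bound.

\section{Covering the small sets of dominators}\label{main results}

\noindent
The main results are the following three theorems.

\begin{theor}\label{bound for every k}
For every $k \geq 2$,
$$f(k) \ \geq \ 3(k-1)2^{k-2} \ + \ \frac{2^{k+1} - 2}{k}.$$
\end{theor}

\begin{theor}\label{asymptotic bound}
We have
$$\liminf_{k \to \infty} \frac{f(k)}{k2^k} \ \geq \ 0.7675.$$
\end{theor}

\begin{theor}\label{small cases}
(i) $f(4) \geq 51$. \ (ii) $f(5) \geq 121$.
\end{theor}

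\noindent
Theorem~\ref{small cases} is proved in Section~\ref{small values}, and
Theorems~\ref{bound for every k} and~\ref{asymptotic bound} in Section~\ref{proofs}.
The table compares the Szekeres bound with Theorem~\ref{small cases}, for $k = 4, 5$, and with
Theorem~\ref{bound for every k}, for $k \geq 6$.
$$
\begin{array}{l|rrrrrr}
k & 4 & 5 & 6 & 7 & 8 & 10 \\
\hline
\text{Szekeres bound} & 47 & 111 & 255 & 575 & 1279 & 6143 \\
\text{new bound} & 51 & 121 & 261 & 613 & 1408 & 7117
\end{array}
$$

\begin{cor}\label{when the bound is attained}
Let $k \geq 2$. Then $f(k) = (k+2)2^{k-1} - 1$ if and only if $k \leq 3$.
\end{cor}

\noindent
{\em Proof.}
It is known that $f(2) = 7$ \cite{Erd} and $f(3) = 19$ \cite{SS}.
For $k = 4, 5$ we use Theorem~\ref{small cases}.
The bound of Theorem~\ref{bound for every k} exceeds the Szekeres bound by
$$(k-7)2^{k-2} + \frac{2^{k+1} - 2}{k} + 1,$$
which equals 6 if $k = 6$ and is clearly positive if $k \geq 7$.
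\hfill $\square$
\\

\noindent
The Szekeres bound implies that every tournament with $n$ vertices has domination number at most
$\log_2 n - \log_2 \log_2 n + 2 + o(1)$. We can now lower the constant term.

\begin{cor}\label{domination number}
For all sufficiently large $n$ and every tournament $\mcT$ with $n$ vertices,
$$\gamma(\mcT) \ \leq \ \log_2 n - \log_2 \log_2 n + 1.39.$$
\end{cor}

\noindent
{\em Proof.}
Let $k = \gamma(\mcT) - 1$, so $\mcT$ has property $S_k$.
We may assume that $k \geq \log_2 n - \log_2 \log_2 n$, since otherwise there is nothing to prove.
Then $\log_2 k \geq \log_2 \log_2 n - o(1)$ and, for large $n$, Theorem~\ref{asymptotic bound} gives
$n \geq 0.767\, k 2^k$. Hence
$$k \ \leq \ \log_2 n - \log_2 \log_2 n + \log_2(1/0.767) + o(1),$$
and $\log_2(1/0.767) < 0.383$.
\hfill $\square$
\\

\noindent
The proofs of the theorems rest on the next lemma.
Recall Assumption~\ref{standing assumption} and Definition~\ref{definition of d}.

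\begin{lem}\label{counting lemma}
For all $r, u \in \{1, \ldots, k\}$ we have $d_{r-1} - d_r \geq u$ and
$$d_u \binom{d_{r-1}}{u} \ \leq \ n \binom{d_{r-1} - d_r}{u}.$$
\end{lem}

\noindent
{\em Proof.}
Choose $S$ such that $|S| \leq r-1$ and $X = D(S)$ has cardinality $d_{r-1}$.
We count the pairs $(U, v)$ such that $U \subseteq X$, $|U| = u$ and $v \in D(U)$.
By the definition of $d_u$, every such $U$ occurs in at least $d_u$ pairs.
By Lemma~\ref{basic lemma}~(i), every $v \in V$ beats at most $d_{r-1} - d_r$ members of $X$,
so it occurs in at most $\binom{d_{r-1} - d_r}{u}$ pairs. This gives the displayed inequality.
Its left hand side is positive, because $d_{r-1} \geq d_{k-1} > k$ by Lemma~\ref{basic lemma}~(iii).
Therefore $d_{r-1} - d_r \geq u$.
\hfill $\square$

\section{The cases $k = 4$ and $k = 5$}\label{small values}

\noindent
For small $k$ we count as in Lemma~\ref{counting lemma}, but we also
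distinguish between the vertices inside and outside of $X$.

\subsection{Proof of the first part of Theorem~\ref{small cases}}

Let $k = 4$. By Lemma~\ref{basic lemma},
$$d_3 \geq 5, \qquad d_2 \geq 11, \qquad d_1 \geq 23.$$

\begin{lem}\label{dominators of a tight pair}
If $a, b \in V$ and $|D(\{a,b\})| = 11$, then every member of $D(\{a,b\})$ has in-degree at least 25.
\end{lem}

\noindent
{\em Proof.}
Let $X = D(\{a,b\})$. By Lemma~\ref{basic lemma}~(i), every vertex is beaten by at least 5
members of $X$ and beats at most 6 of them. Since $X$ spans exactly 55 arcs, every member of $X$
is beaten by exactly 5, and hence beats exactly 5, members of $X$.

Let $P \subseteq X$ have two elements. There are at least $9 \cdot 5 = 45$ pairs $(z,v)$
with $z \in X - P$ and $v \in D(P \cup \{z\})$. In each of them $v \in D(P)$, and every $v \in D(P)$ occurs in at most
$6 - 2 = 4$ of them. Hence $|D(P)| \geq 12$.

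Now let $x \in X$. By the previous paragraph there are at least $10 \cdot 12 = 120$ pairs $(z,v)$ with
$z \in X - \{x\}$ and $v \in D(\{x,z\})$. Each of the five members of $X$ which beat $x$ occurs as $v$ in
exactly 4 of these pairs, and every other vertex which beats $x$ occurs in at most 5.
So at least $(120 - 20)/5 = 20$ vertices outside of $X$ beat $x$, and the in-degree of $x$ is at least 25.
\hfill $\square$
\\

\noindent
Suppose, for a contradiction, that $n \leq 50$. Let $Z$ be the set of vertices with in-degree at most 24.
We have
$$\sum_{v \in V} \big(25 - |D(\{v\})|\big) \ = \ 25n - \binom{n}{2} \ = \ \frac{n(51 - n)}{2} \ \geq \ 25.$$
Every term of the sum is at most 2, and only the terms with $v \in Z$ are positive. Hence $|Z| \geq 13$,
so some $a \in Z$ is beaten by at least 6 members of $Z$.
Let $Y = D(\{a\})$. Then $|Y| \in \{23, 24\}$ and $|Y \cap Z| \geq 6$.

For $y \in Y$, let $e(y) = |D(\{a,y\})| - 11$, which is a nonnegative integer.
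Since $D(\{a,y\})$ is the set of members of $Y$ which beat $y$,
\begin{equation}\label{total excess}
\sum_{y \in Y} e(y) \ = \ \binom{|Y|}{2} - 11|Y| \ = \
\begin{cases}
0 & \text{ if } |Y| = 23,\\
12 & \text{ if } |Y| = 24.
\end{cases}
\end{equation}
In both cases the set $B = \{y \in Y : e(y) = 0\}$ has at least 12 members.

Let $y \in Y \cap Z$ and $b \in B - \{y\}$. If $y \to b$ then $y \in D(\{a,b\})$, so
Lemma~\ref{dominators of a tight pair} contradicts that $y \in Z$. Hence $b \to y$.
It follows that at most one member of $Y \cap Z$ belongs to $B$, because two such members would beat each other.
Thus there is a set $R \subseteq (Y \cap Z) - B$ with $|R| = 5$.
Every member of $B$ beats every member of $R$, and $R$ spans 10 arcs. Therefore
$$\sum_{y \in R} e(y) \ \geq \ 5 \cdot 12 + 10 - 5 \cdot 11 \ = \ 15,$$
which contradicts~(\ref{total excess}). So $n \geq 51$.

\subsection{Proof of the second part of Theorem~\ref{small cases}}

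Let $k = 5$. By Lemma~\ref{basic lemma}, $d_4 \geq 6$ and $d_3 \geq 13$.
If $d_3 = 13$, then $d_4 = 6$, and Lemma~\ref{counting lemma} with $r = u = 4$ gives
$$4290 \ = \ 6\binom{13}{4} \ \leq \ n\binom{7}{4} \ = \ 35n,$$
so $n \geq 123$. Hence we may assume that $d_3 \geq 14$, and consequently $d_2 \geq 29$.
If $d_2 \geq 30$, then~(\ref{doubling}) gives $n \geq 123$.

The remaining case is that $d_2 = 29$ and $d_3 = 14$.
Choose $S$ such that $|S| \leq 2$ and $X = D(S)$ has 29 members. Since $d_1 \geq 59$ we have $|S| = 2$.
By Lemma~\ref{basic lemma}~(i), every member of $X$ beats at most 14 members of $X$,
and every vertex outside of $X$ beats at most 15. The two members of $S$ beat no member of $X$.
Every 3-subset of $X$ has at least 14 dominators, so
$$14\binom{29}{3} \ \leq \ 29\binom{14}{3} + (n - 31)\binom{15}{3}.$$
In other words, $51156 \leq 10556 + 455(n-31)$. It follows that $n - 31 \geq 90$, so $n \geq 121$.
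This concludes the proof of Theorem~\ref{small cases}.

\section{Proofs of Theorems~\ref{bound for every k} and~\ref{asymptotic bound}}\label{proofs}

\subsection{Proof of Theorem~\ref{bound for every k}}

We use Lemma~\ref{counting lemma} with $r = u$. The next lemma replaces the quotient of
binomial coefficients by a linear expression.

\begin{lem}\label{linearization}
Let $m$, $p$ and $u$ be positive integers such that $m - p \geq u$. Then
$$p \cdot \frac{\binom{m}{u}}{\binom{m-p}{u}} \ \geq \
(u+1)2^u p \ - \ u 2^{u-1} m \ + \ 2^{u-1}\binom{u}{2}.$$
\end{lem}

\noindent
{\em Proof.}
The function $x \mapsto \ln\big((m-x)/(m-p-x)\big)$ is convex for $x < m-p$, because its second derivative is
$(m-p-x)^{-2} - (m-x)^{-2} > 0$. The mean of the numbers $0, \ldots, u-1$ is $c = (u-1)/2$.
So Jensen's inequality gives
\begin{equation}\label{jensen}
\frac{\binom{m}{u}}{\binom{m-p}{u}} \ = \ \prod_{i=0}^{u-1} \frac{m-i}{m-p-i} \ \geq \
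\bigg(\frac{m-c}{m-p-c}\bigg)^u \ = \ \bigg(\frac{y}{y-1}\bigg)^u,
\end{equation}
where $y = (m-c)/p > 1$.
The function $x \mapsto \big(1 + 1/(x-1)\big)^u$ is convex for $x > 1$.
At $x = 2$ its value is $2^u$ and its derivative is $-u2^{u-1}$. Hence
\begin{equation}\label{tangent}
\bigg(\frac{y}{y-1}\bigg)^u \ \geq \ 2^u - u2^{u-1}(y - 2) \ = \ (u+1)2^u - u2^{u-1}y.
\end{equation}
Now combine~(\ref{jensen}) and~(\ref{tangent}), multiply by $p$, and use that $py = m - c$ and $uc = \binom{u}{2}$.
\hfill $\square$
\\

\noindent
For $u = 0, \ldots, k-1$, let $a_u = 2^u d_u$. So $a_0 = n$ and, by Lemma~\ref{basic lemma}~(iii),
$a_{k-1} \geq (k+1)2^{k-1}$.
Let $1 \leq u \leq k-1$. By Lemma~\ref{counting lemma} with $r = u$, and Lemma~\ref{linearization} with
$m = d_{u-1}$ and $p = d_u$,
\begin{equation}\label{linear inequality}
n \ \geq \ (u+1)a_u \ - \ u a_{u-1} \ + \ 2^{u-1}\binom{u}{2}.
\end{equation}
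When the inequalities~(\ref{linear inequality}) are added for $u = 1, \ldots, k-1$, the first two terms on the right telescope,
and we get
$$(k-1)n \ \geq \ k a_{k-1} - a_0 + \sum_{u=1}^{k-1} 2^{u-1}\binom{u}{2}.$$
Moreover,
$$\sum_{u=1}^{k-1} 2^{u-1}\binom{u}{2} \ = \ (k^2 - 5k + 8)2^{k-2} - 2,$$
since both sides vanish for $k = 2$ and both increase by $k(k-1)2^{k-2}$ when $k$ is replaced by $k+1$.
Consequently,
$$kn \ \geq \ k(k+1)2^{k-1} + (k^2 - 5k + 8)2^{k-2} - 2 \ = \ 3k(k-1)2^{k-2} + 2^{k+1} - 2.$$
Division by $k$ gives Theorem~\ref{bound for every k}.

\subsection{Proof of Theorem~\ref{asymptotic bound}}

For the smallest sets of dominators, something is lost by the use of Jensen's inequality
in~(\ref{jensen}). We now estimate the product by an integral instead.

\begin{defin}\label{definition of G}{\rm
For real numbers $s \geq 1$ and $t > s+1$, let
$$G(t,s) \ = \ \int_0^1 \ln \frac{t - x}{t - s - x} \, dx \ = \
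h(t) - h(t-1) - h(t-s) + h(t-s-1),$$
where $h(x) = x \ln x$.
}\end{defin}

\begin{lem}\label{one step}
Suppose that $s \geq 1$, $t > s+1$ and $G(t,s) > \ln 2$. Then the following holds for all sufficiently large $k$,
depending only on $s$ and $t$:
if $n \leq k2^k$, $1 \leq r \leq k$ and $d_r \geq sk$, then $d_{r-1} > tk$.
\end{lem}

\noindent
{\em Proof.}
Let $m = d_{r-1}$ and $p = d_r$, and suppose that $n \leq k2^k$, $p \geq sk$ and $m \leq tk$.
By Lemma~\ref{counting lemma} with $u = k$, we have $k \leq m - p \leq (t-s)k$ and
$$k2^k \ \geq \ \frac{\binom{m}{k}}{\binom{m-p}{k}} \ = \
\prod_{i=0}^{k-1}\bigg(1 + \frac{p}{m-p-i}\bigg) \ \geq \
\prod_{i=0}^{k-1}\bigg(1 + \frac{s}{t - s - i/k}\bigg).$$
By taking logarithms and dividing by $k$ we get
$$\ln 2 + \frac{\ln k}{k} \ \geq \ \frac{1}{k}\sum_{i=0}^{k-1} \ln \frac{t - i/k}{t - s - i/k}.$$
The right hand side is a Riemann sum of a continuous function on $[0,1]$ and approaches $G(t,s) > \ln 2$
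as $k \to \infty$. So the inequality fails for all sufficiently large $k$.
\hfill $\square$
\\

\noindent
Define
$$t_1 = 1, \qquad t_2 = 2.56, \qquad t_3 = 5.64, \qquad
t_{j+1} = 2t_j + \tfrac{1}{2} \ \text{ for } j \geq 3.$$
Observe that $t_{j+1} > t_j + 1$ for every $j \geq 1$.

\begin{lem}\label{the sequence works}
For every $j \geq 1$, $G(t_{j+1}, t_j) > \ln 2$.
\end{lem}

\noindent
{\em Proof.}
The following values have an error of less than $10^{-5}$:
\begin{align*}
h(2.56) &\approx 2.40642, & h(1.56) &\approx 0.69371, & h(0.56) &\approx -0.32470, \\
h(5.64) &\approx 9.75655, & h(4.64) &\approx 7.12107, \\
h(3.08) &\approx 3.46478, & h(2.08) &\approx 1.52333.
\end{align*}
Hence
\begin{align*}
G(t_2, t_1) \ &= \ h(2.56) - 2h(1.56) + h(0.56) \ > \ 0.6942, \\
G(t_3, t_2) \ &= \ h(5.64) - h(4.64) - h(3.08) + h(2.08) \ > \ 0.6939,
\end{align*}
while $\ln 2 < 0.6932$.
If $j \geq 3$, then the integrand of $G(t_{j+1}, t_j)$ is strictly convex and its value at $x = 1/2$ is $\ln 2$,
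so the integral is larger than $\ln 2$.
\hfill $\square$
\\

\noindent
Now fix $j \geq 3$, let $k$ be sufficiently large, and let $\mcT$ be a tournament with property $S_k$ and
$n = f(k)$ vertices. Suppose first that $n \leq k2^k$.
By Lemma~\ref{basic lemma}~(iii), $d_{k-1} \geq t_1 k$. Applying
Lemmas~\ref{one step} and~\ref{the sequence works} $j-1$ times we get $d_{k-j} \geq t_j k$.
Since $t_j + \frac{1}{2} = 6.14 \cdot 2^{j-3}$, it follows from~(\ref{doubling}) that
$$\frac{f(k)}{k2^k} \ \geq \ \frac{2^{k-j} d_{k-j}}{k2^k} \ \geq \ \frac{t_j}{2^j} \ = \ 0.7675 - 2^{-j-1}.$$
If $n > k2^k$ then $f(k)/(k2^k) \geq 0.7675 - 2^{-j-1}$ holds trivially.
As $j \geq 3$ was arbitrary, Theorem~\ref{asymptotic bound} is proved.

\begin{rem}\label{what remains open}{\rm
Together with the upper bound in \cite{Erd} we now have
$$0.767\, k 2^k \ < \ f(k) \ \leq \ (\ln 2 + o(1))\, k^2 2^k$$
for large $k$. We have not been able to decide whether $f(k)/(k2^k)$ is bounded.
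}\end{rem}

\end{document}
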